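# Improved Ratios for Online Matching with KIID Edge Arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Li and Wu gave a 0.6342-competitive algorithm for online matching in general graphs with known i.i.d. edge arrivals and integral rates. We improve the ratio to 0.7114. We also obtain 0.6818 with edge weights, and 0.5802 for unweighted graphs with arbitrary rates.

## 1. Introduction

We are given a loopless multigraph $G=(V,E)$, not necessarily bipartite, with rates $\lambda_e>0$ that sum to an integer $m$. Then $m$ edges arrive independently, each of type $e$ with probability $\lambda_e/m$. Each arrival must be accepted or rejected immediately, and the accepted edges must form a matching. An algorithm is $\alpha$-competitive if $\mathbb E[\mathrm{ALG}]\ge\alpha\,\mathbb E[\mathrm{OPT}]$, where OPT is the maximum size of a matching among the arrivals. In the weighted problem, type $e$ has weight $w_e\ge0$ and weight replaces size.

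**Previous results.** Feng, Li and Wu [1] introduced this model and studied it for large instances.

- For integral rates they proved the ratio 0.6342, and 0.6383 when $G$ has a perfect matching. They also gave an upper bound of 0.845, using an instance with $m=6$.
- For integral rates with edge weights they observed the ratio $1-1/e$ and asked whether it can be beaten.
- For arbitrary rates Greedy gives $1/2$, and they asked for a significantly better ratio.

The closest later result we know is by Feng, Li and Yang [2]. They obtain 0.5445 when the edges of an unknown simple graph arrive in random order, and 0.5535 if the graph is triangle-free. Their algorithm uses less information than ours, and we do not improve it in its own model.

**New results.** All three algorithms below are randomized, run in polynomial time, and apply to general graphs.

**Theorem 1.** For integral rates there is a $(0.7114-3/\sqrt m)$-competitive algorithm.

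**Theorem 2.** If all rates are at least 1, in particular if they are integral, there is a $(0.6818-3/\sqrt m)$-competitive algorithm for the edge-weighted problem.

**Theorem 3.** For arbitrary rates there is a $(0.5802-3/\sqrt m)$-competitive algorithm for the unweighted problem.

Theorem 1 improves the main theorem of [1]. Theorems 2 and 3 answer the two questions above. We do not claim that any of these constants is optimal.

**Method and credit.** An edge of rate one appears with probability about $1-1/e<2/3$. We can therefore couple three samples of the realized graph so that no edge belongs to all three. Two of their maximum matchings form paths and even cycles, where Greedy can be analyzed exactly. Their common edges cause a loss, and the third matching recovers most of it. For arbitrary rates we thin the arrivals and bound the probability that two vertices are both free, using Jensen's inequality.

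Several ingredients come from earlier work:

- Using two suggested matchings goes back to Feldman et al. [3].
- Sampling offline optima, and correlating suggestions to reduce their overlap, appear in Manshadi et al. [4].
- The analysis of random greedy matching on a line goes back to Flory [5] and Page [6].
- Theorem 3 uses the Natural LP of Huang and Shu [7], pruning before Greedy as in [8], and the idea from [9, 10] that a competing edge may itself be blocked.

## 2. Poisson arrivals

We work in the Poisson model, where type $e$ arrives according to an independent Poisson process of rate $\lambda_e$ on $[0,1]$. Let $N\sim\mathrm{Poisson}(m)$ be the number of arrivals, and let $\mathrm{OPT}_P$ be the expected offline optimum. Transfers such as the following are standard [7, 11].

**Lemma 4.** Let $Z\ge \mathrm{OPT}_P$ and $\alpha\le1$. Suppose a Poisson algorithm earns at least $\alpha Z$ in expectation. Suppose also that, conditional on $N\ge k$, it earns at most $4Z/m$ in expectation from the $k$-th arrival. Then there is an $(\alpha-3/\sqrt m)$-competitive algorithm for $m$ arrivals.

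*Proof.* Since $N$ has mean and variance $m$,
$$\mathbb E(N-m)^+=\mathbb E(m-N)^+\le\sqrt m/2 .$$
Draw the $N$ Poisson timestamps in advance and assign them in order to the real arrivals. Run the Poisson algorithm on the first $\min(N,m)$ arrivals. The missing arrivals cost at most $(4Z/m)\,\mathbb E(N-m)^+\le 2Z/\sqrt m$.

A random $k$-subset of $m$ arrivals retains, in expectation, a $k/m$ fraction of an optimal matching. Hence
$$\mathrm{OPT}_P\ge\frac{\mathbb E\min(N,m)}m\,\mathbb E[\mathrm{OPT}]\ge\Big(1-\frac1{2\sqrt m}\Big)\mathbb E[\mathrm{OPT}].$$
The two bounds give the claim. ∎

We may split a type into parallel types by assigning each arrival to a random copy. We may also merge parallel types of equal weight.

## 3. Greedy on paths and even cycles

Throughout, put
$$p=1-e^{-1}=0.632120\ldots,\qquad a=\int_0^p e^{-2s}\,ds=\frac{1-e^{-2p}}2=0.358773\ldots,$$
and let $T_k(s)=\sum_{j=0}^k(-s)^j/j!$.

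In Sections 3–5 we measure time by $s=1-e^{-t}\in[0,p]$. The first arrival time of a rate-one edge is then uniform on $[0,1]$, where a value above $p$ means that the edge does not arrive.

The *greedy process* on a graph of rate-one edges runs as follows. All vertices start *alive*. When an edge arrives with both endpoints alive, it is matched and both endpoints die.

A vertex may also carry independent *timers*, generated by the algorithm. A timer has not rung by time $s$ with probability $e^{-s}$. If it rings while its vertex is alive, the vertex is *killed*, meaning that it dies unmatched. A path, possibly a single vertex, is *padded* if each vertex of degree $d$ carries $2-d$ timers.

Write $f_v(s)$ for the probability that $v$ is alive at time $s$.

**Lemma 5.**

(a) On a padded path, every edge is matched with probability $a$, and $f_v(s)=e^{-2s}$ for every vertex.

(b) On an even cycle without timers, including a cycle of length two, every edge is matched with probability at least $a$, and $f_v(s)\le e^{-2s}$ for every vertex.

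(c) On a path with $\ell$ edges and no timers, each end is alive at time $s$ with probability $T_\ell(s)$. The expected number of matched edges is
$$\nu_\ell=\sum_{k=0}^{\ell-1}\int_0^pT_k(2s)\,ds .$$

*Proof.* We repeatedly use one observation. An edge that first arrives at time $s$ is matched if and only if both its endpoints are alive at time $s$ in the process with that edge deleted.

(a) First consider a path with a single timer, at its far end. Its near end is alive at time $s$ with probability $e^{-s}$. This holds when there are no edges, and it follows in general by induction, since $1-\int_0^se^{-r}dr=e^{-s}$.

Deleting an edge of a padded path leaves two independent paths of this kind. So the edge is matched with probability $\int_0^pe^{-2s}ds=a$. Cutting at a vertex $v$ also gives two such paths. The whole process agrees with the two separate processes until $v$ dies, so $f_v(s)=e^{-2s}$.

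(b) Let $q_k(s)$ be the probability that both ends of a timer-free path with $k$ edges are alive at time $s$. Then $q_1(s)=1-s\ge e^{-2s}$ on $[0,p]$. For $k\ge2$, considering the first end to be matched gives
$$q_k(s)=1-2\int_0^sq_{k-1}(r)\,dr .$$
The function $e^{-2s}$ is fixed by this recursion, so the sign of $q_k(s)-e^{-2s}$ alternates with $k$. In particular $q_k(s)\ge e^{-2s}$ for odd $k$.

On a cycle of even length $n$, an edge is matched by time $s$ with probability $\int_0^sq_{n-1}(r)dr\ge(1-e^{-2s})/2$. Both claims follow.

(c) The first claim follows by induction from $T_\ell(s)=1-\int_0^sT_{\ell-1}(r)dr$. Hence
$$\nu_\ell=\int_0^p\sum_{i+j=\ell-1}T_i(s)T_j(s)\,ds.$$
Since $\sum_kT_k(s)z^k=e^{-sz}/(1-z)$, the integrand is the coefficient of $z^{\ell-1}$ in $e^{-2sz}/(1-z)^2$. This coefficient is $\sum_{k<\ell}T_k(2s)$. ∎

In cases (a) and (b), put $\delta_v=e^{-2p}-f_v(p)\ge0$. The expected number of matched edges is then exactly
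$$a\cdot(\text{number of edges})+\tfrac12\sum_v\delta_v. \tag{1}$$
For a padded path every $\delta_v$ is zero. For a cycle, (1) follows by counting matched vertices.

## 4. Two samples: proof of Theorem 2

Split each type $e$ into $\lfloor\lambda_e\rfloor$ equal copies, so that all rates lie in $[1,2)$. Put $p_e=1-e^{-\lambda_e}\ge p$. Draw independent uniform variables $U_e\in[0,1]$, and let
$$H_1=\{e:U_e<p_e\},\qquad H_2=\{e:U_e>1-p_e\}.$$
Each $H_i$ is distributed as the set of types that arrive. Let $M_i$ be a maximum-weight matching of $H_i$, chosen by a fixed rule. Then $x_e=\Pr[e\in M_i]$ does not depend on $i$, and $\sum_ew_ex_e=\mathrm{OPT}_P$.

**Algorithm.** Each edge of $M_1\cap M_2$ is isolated in $M_1\cup M_2$. Accept it at its first arrival. The remaining edges of $M_1\cup M_2$ form paths and even cycles. Thin their arrivals to rate one, pad the paths, and follow the greedy process. Reject all other edges.

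**Analysis.** Conditional on $H_1$, with $e\in H_1$, the variable $U_e$ is uniform on $[0,p_e)$. Therefore
$$y_e:=\Pr[e\in M_1\cap M_2]\le\Pr[e\in M_1,\ e\in H_2]=x_e\,\frac{2p_e-1}{p_e}.$$
By Lemma 5, edge $e$ is accepted with probability at least
$$p_ey_e+2a(x_e-y_e)=2ax_e-(2a-p_e)y_e .$$
If $p_e\ge2a$, this is at least $2ax_e>0.71x_e$. Otherwise it is at least
$$x_e\Big(2p_e+\frac{2a}{p_e}-2a-1\Big)\ge x_e\Big(2p+\frac{2a}p-2a-1\Big)\ge0.6818\,x_e .$$
The first inequality holds because $z+a/z$ increases for $z\ge\sqrt a$, and $p>\sqrt a$.

So the algorithm earns at least $0.6818\,\mathrm{OPT}_P$. It accepts only edges of $M_1\cup M_2$, and their rates are below 2. Each arrival therefore earns at most $4\,\mathrm{OPT}_P/m$ in expectation, and Lemma 4 applies. ∎

## 5. Three samples: proof of Theorem 1

Split the types so that all rates equal one. The theorem rests on the following statement about fixed matchings.

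**Proposition 6.** Let $M_1,M_2,M_3$ be matchings with $M_1\cap M_2\cap M_3=\varnothing$, and let $W=|M_1|+|M_2|+|M_3|$. There is a Poisson algorithm that uses only their edges and accepts at least $0.7114\,W/3$ edges in expectation.

To deduce Theorem 1, draw independent uniform points $U_e$ on the circle $\mathbb R/\mathbb Z$, and put
$$H_i=\{e:U_e\in[i/3,\ i/3+p)\},\qquad i=1,2,3.$$
Since $p<2/3$, no edge lies in all three sets. Each $H_i$ is distributed as the set of types that arrive. Let $M_i$ be a maximum matching of $H_i$. Then $\mathbb E W=3\,\mathrm{OPT}_P$, so Proposition 6 gives $0.7114\,\mathrm{OPT}_P$. Each arrival earns at most $3\,\mathrm{OPT}_P/m$ in expectation, so Lemma 4 applies.

The rest of this section proves the proposition.

### 5.1 Chains

Call an edge *heavy* if it lies in two of the matchings, and *light* if it lies in exactly one. Call a vertex heavy if it meets a heavy edge. A heavy vertex meets exactly one heavy edge and at most one light edge. That light edge belongs to the matching that omits the heavy edge.

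A *chain* is a component of the subgraph of $M_1\cup M_2\cup M_3$ induced by the heavy vertices. Its edges alternate between heavy and light. It is either an even cycle, possibly of length two, or a path that begins and ends with a heavy edge.

All heavy edges of a chain are omitted by the same matching $M_i$, which contains all its light edges. We then call it an *$i$-chain*.

Each end of a path $i$-chain is of one of two kinds:

- It meets a light edge of $M_i$ whose other endpoint is not heavy. This edge is a *link* of the chain.
- It meets no light edge. Such an end is *bare*.

Each link belongs to exactly one chain.

### 5.2 The algorithm

Choose $i\in\{1,2,3\}$ uniformly at random, and let $j,k$ be the other two indices. The *primary graph* has vertex set $V$. Its edges are those of $M_j\cup M_k$ together with the edges of all $i$-chains. Links of $i$-chains are not included.

The heavy edges of the $i$-chains are exactly $M_j\cap M_k$, so each $i$-chain is a component of the primary graph. Call the other components *ordinary*. They are even cycles and paths, including single vertices, and their edge set is $M_j\triangle M_k$.

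Pad the ordinary paths, and put no timers on the $i$-chains. Simulate the greedy process on the primary graph, using the real arrivals, and call its matching *virtual*. The words "alive" and "killed" always refer to this simulation, which ignores the real decisions.

Set $s_0=p-2/5$. Accept an arriving edge if both its endpoints are free in the real matching and one of the following holds.

- **(R1)** The simulation matches the edge at this arrival.
- **(R2)** The edge is a link of an $i$-chain, the time is at least $s_0$, and both endpoints are alive.
- **(R3)** The edge is the heavy edge at a bare end $u$ of a $j$-chain or $k$-chain, $u$ has been killed, and the other endpoint is alive.

Call the edges accepted under (R2) or (R3) *extra*. They all lie in the matching $M_i$, so they do not compete with one another. When (R2) or (R3) first applies to an edge, neither endpoint is virtually matched. The edge is therefore accepted.

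For an extra edge $e$, define
$$X_e=1-\#\{\text{endpoints of }e\text{ covered by the final virtual matching}\},$$
and put $X_e=0$ for every other edge. A virtual edge is accepted unless an extra edge has taken one of its endpoints. Hence
$$\mathrm{ALG}\ge|\text{virtual matching}|+\sum_eX_e. \tag{2}$$

### 5.3 The gain from extra edges

In this subsection $i$ is fixed. Put $g_1=0.0325$, and $g_h=0.06348$ for $h\ge2$.

**Lemma 7.** Let $e=uv$ be a link, where $u$ is an end of an $i$-chain with $h$ heavy edges. Then $\mathbb EX_e\ge g_h-\delta_v/2$.

*Proof.* The vertex $v$ lies in an ordinary component, and $e$ is not primary. So the history of $u$, the history of $v$, and the arrivals of $e$ are independent. By Lemma 5(c), $f_u=T_\ell$ with $\ell=2h-1$.

Only the first arrival of $e$ after $s_0$ matters. Its time $s$ has density $1/(1-s_0)$ on $[s_0,p]$. The edge is accepted if both endpoints are alive at $s$. Charging one unit for each endpoint that dies later, the conditional expectation of $X_e$ is at least
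$$f_u(s)f_v(s)-\big(f_u(s)-f_u(p)\big)f_v(s)-f_u(s)\big(f_v(s)-f_v(p)\big).$$
This equals $f_u(s)f_v(p)-\big(f_u(s)-f_u(p)\big)f_v(s)$. Substitute $f_v(p)=e^{-2p}-\delta_v$ and $f_v(s)\le e^{-2s}$. We obtain the lower bound
$$T_\ell(p)e^{-2p}-\big(T_\ell(s)-T_\ell(p)\big)\big(e^{-2s}-e^{-2p}\big)-\delta_vT_\ell(s). \tag{3}$$

Since $\ell$ is odd, $T_\ell(s)\le e^{-s_0}<0.8$ for $s\ge s_0$. After integration, the last term of (3) therefore costs at most $0.8\cdot0.4\,\delta_v/(1-s_0)\le\delta_v/2$. With $y=p-s$, the other terms integrate to
$$\Gamma_\ell=\frac{e^{-2p}}{1-s_0}\left[0.4\,T_\ell(p)-\int_0^{0.4}\big(T_\ell(p-y)-T_\ell(p)\big)(e^{2y}-1)\,dy\right].$$

For odd $\ell\ge3$ we have $T_\ell(p)\ge T_3(p)$, and $-T_\ell'=T_{\ell-1}\le T_2$ on $[0,1]$. So $\Gamma_\ell\ge\Gamma_3$, and it remains to evaluate $\Gamma_1$ and $\Gamma_3$.

The prefactor exceeds $0.36783$. The integrals $J_n=\int_0^{0.4}y^n(e^{2y}-1)\,dy$ are
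$$\begin{aligned}
J_1&=0.17-0.05e^{0.8}<0.05873,\\
J_2&=0.13e^{0.8}-0.25-0.064/3<0.01799,\\
J_3&=0.3686-0.163e^{0.8}<0.00584 .
\end{aligned}$$
Thus $\Gamma_1>0.36783\,(0.4/e-J_1)>0.0325$.

For $\ell=3$ we use
$$T_3(p-y)-T_3(p)=T_2(p)\,y+T_1(p)\,y^2/2+y^3/6,$$
together with $T_3(p)>0.52557$, $T_2(p)<0.56767$ and $T_1(p)<0.36788$. These give
$$\Gamma_3>0.36783\,\big(0.210228-0.56767J_1-0.18394J_2-J_3/6\big)>0.06348 .\qquad∎$$

**Lemma 8.** The edges accepted under (R3) contribute at least $0.086$ to $\mathbb E\sum_eX_e$ for each bare end of a $j$-chain or $k$-chain.

*Proof.* Let $u$ be such an end, and let $e=uw$ be its heavy edge. Then $u$ is an end of a padded ordinary path. Whenever $e$ is extra, one of its endpoints has been killed, so $X_e\ge0$.

Consider the event that both of the following hold:

- Edge $e$ arrives, and the timer at $u$ rings before its first arrival.
- In the process with $u$ and $e$ deleted, $w$ is alive at time $p$.

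On this event $e$ is extra and $X_e=1$. The two conditions are independent. Deleting $u$ leaves a path with one timer at its far end, so the second condition has probability $e^{-p}$. The event therefore has probability
$$e^{-p}\int_0^p(1-e^{-s})\,ds=e^{-p}\,(p-1+e^{-p})>0.086 .$$
If $w$ is also bare, the corresponding event for $w$ is disjoint from this one, so the two contributions add. ∎

### 5.4 Summing the contributions

Let $h(C)$ be the number of heavy edges in a chain $C$. For a cycle chain put $\mathrm{cr}(C)=2a\,h(C)$. For a path chain with $h=h(C)$ put
$$\mathrm{cr}(C)=\nu_{2h-1}+g_h\cdot\#\{\text{links of }C\}+0.172\cdot\#\{\text{bare ends of }C\}.$$

Take expectations in (2) and sum over the three choices of $i$. The contributions are as follows.

- The ordinary components contribute the amount in (1).
- Each vertex meets at most one link in $M_i$. So the terms $\delta_v/2$ in (1) pay for those in Lemma 7.
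- Each chain and its links contribute for one choice of $i$, by Lemmas 5 and 7.
- Each bare end contributes for the other two choices, by Lemma 8.

Also, $\sum_i|M_j\triangle M_k|=2W-2\sum_Ch(C)$. Hence
$$3\,\mathbb E[\mathrm{ALG}]\ge2aW+\sum_C\big(\mathrm{cr}(C)-2a\,h(C)\big). \tag{4}$$

Define the mass $\mu(C)$ by counting each heavy edge of $C$ twice, and each light edge and each link of $C$ once. Then $\sum_C\mu(C)\le W$. We claim that, with $\varepsilon=0.0061$,
$$\mathrm{cr}(C)+\varepsilon\mu(C)\ge2a\,h(C). \tag{5}$$

This is immediate for a cycle chain. In a path chain, the edges of the path have mass $3h-1$. Each end adds at least $g_h+\varepsilon$ to the left side, whether it has a link or is bare. So it suffices to prove
$$\nu_{2h-1}+2g_h+(3h+1)\varepsilon\ge2ah .$$

**Case $h=1$.** Here $\nu_1=p$, and the left side exceeds $0.7215>2a$.

**Case $h=2$.** Here $\nu_3=3p-2p^2+\tfrac23p^3>1.26559$. The left side exceeds $1.4352$, while $4a<1.4351$.

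**Case $h\ge3$.** For odd $\ell\ge3$ and $s\le p$, Taylor's theorem gives
$$T_{\ell+1}(2s)\ge e^{-2s},\qquad T_\ell(2s)\ge e^{-2s}-(2s)^4/24 .$$
By Lemma 5(c),
$$\nu_{\ell+2}-\nu_\ell\ge2a-\tfrac2{15}p^5>2a-0.0135>2a-3\varepsilon .$$
The inequality now follows by induction from $h=2$.

This proves (5). Substituting it into (4) gives
$$\mathbb E[\mathrm{ALG}]\ge(2a-\varepsilon)\,W/3\ge0.7114\,W/3 .$$
Proposition 6 and Theorem 1 follow. ∎

## 6. Arbitrary rates: proof of Theorem 3

Merge parallel types, so that $G$ is simple. The Natural LP maximizes $\sum_ex_e$ over $x\ge0$ subject to
$$\sum_{e\in S}x_e\le1-\exp\Big(-\sum_{e\in S}\lambda_e\Big)$$
for every set $S$ of edges that share a vertex.

The marginals of the offline optimum are feasible, because at most one edge of $S$ is used, and only if some edge of $S$ arrives. So the optimal value $Z$ is at least $\mathrm{OPT}_P$. The LP can be solved to any precision in polynomial time [1, 7]. Fix an optimal $x$ and discard the edges with $x_e=0$.

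**Algorithm.** Let $c=9/4$ and $r_e=\min(\lambda_e,cx_e)$. Keep each arrival of type $e$ with probability $r_e/\lambda_e$, and run Greedy on the kept arrivals.

In this section we use the original time $t\in[0,1]$. Write $x_u=\sum_{e\ni u}x_e$ and $d_u=\sum_{e\ni u}r_e$, and put $r_{uv}=0$ for non-edges. Then $1\le r_e/x_e\le c$ and $d_u\le c$.

### 6.1 A lower bound for Greedy

Set $A=0.6237$, $B=0.1031$ and $C=0.01269$, and define
$$F(y,z)=A-B(y+z)+2Cyz-\frac{\big(\max\{0,\,3C(y+z)-B\}\big)^2}{16C}.$$

**Lemma 9.** $\displaystyle\mathbb E[\mathrm{ALG}]\ge\sum_{e=uv}r_eF(d_u,d_v)$.

*Proof.* Fix $e=uv$. For $w\notin\{u,v\}$, put $b_w=r_{uw}+r_{vw}$. Run Greedy on $G-u-v$ with the same kept arrivals. Let $\tau_w$ be the time at which $w$ is matched in this run, with $\tau_w=\infty$ if it is never matched.

The two runs agree until $u$ or $v$ is first matched. So $u$ and $v$ are both free at time $t$ exactly when $e$ has not arrived by $t$ and no edge $uw$ or $vw$ has arrived before $\min(t,\tau_w)$. By Jensen's inequality, the probability of this event satisfies
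$$P_e(t)=\mathbb E\exp\Big(-r_et-\sum_wb_w\min(t,\tau_w)\Big)\ge\exp\Big(-r_et-\sum_wb_w\,\mathbb E\min(t,\tau_w)\Big).$$

In $G-u-v$, an edge $wz$ is matched if it is the first arrival among the edges that meet $w$ or $z$. These edges have total rate at most $2c$, and the events for different $z$ are disjoint. Hence
$$\Pr[\tau_w\le t]\ge(d_w-b_w)\,\frac{1-e^{-2ct}}{2c}.$$
Integrating gives $\mathbb E\min(t,\tau_w)\le t-(d_w-b_w)\kappa(t)$, where
$$\kappa(t)=\frac t{2c}-\frac{1-e^{-2ct}}{4c^2}.$$
With $Q_e=\sum_wb_w(d_w-b_w)\ge0$, we obtain
$$P_e(t)\ge\exp\big(-(d_u+d_v-r_e)\,t+Q_e\,\kappa(t)\big).$$

Edge $e$ is accepted with probability $r_e\int_0^1P_e(t)\,dt$. Apply the tangent bound $e^{-X}\ge e^{-\beta t}(1+\beta t-X)$ with $\beta=2.7$. The three elementary integrals that arise are
$$\int_0^1(1+\beta t)e^{-\beta t}dt=0.62375\ldots,\qquad\int_0^1te^{-\beta t}dt=0.10306\ldots,$$
$$\int_0^1\kappa(t)e^{-\beta t}dt=0.012696\ldots$$
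They are respectively at least $A$, at most $B$, and at least $C$. Therefore
$$\mathbb E[\mathrm{ALG}]\ge\sum_{e=uv}r_e\big(A-B(d_u+d_v-r_e)+CQ_e\big). \tag{6}$$

Summing over ordered triples of distinct vertices,
$$\sum_er_eQ_e=\sum_{(v,u,w)}r_{vu}r_{uw}\,(d_w-r_{uw}-r_{vw}).$$
Use $r_{uw}r_{vw}\le(r_{uw}^2+r_{vw}^2)/2$ and the symmetry between $u$ and $v$. This gives
$$\sum_er_eQ_e\ge\sum_{(u,w)}r_{uw}(d_u-r_{uw})(d_w-2r_{uw})=\sum_{e=uv}r_e\big(2d_ud_v-3r_e(d_u+d_v)+4r_e^2\big).$$
Substitute this into (6). The factor multiplying $r_e$ becomes
$$A-B(d_u+d_v)+2Cd_ud_v+r_e\big(B-3C(d_u+d_v)\big)+4Cr_e^2 .$$
Its minimum over $r_e\ge0$ is $F(d_u,d_v)$. ∎

### 6.2 Comparison with the LP

Define $R(d)=\max(1+d/c,\ d)$. This function is linear on $[0,9/5]$ and on $[9/5,c]$.

**Lemma 10.** Every vertex satisfies $x_uR(d_u)\le d_u$.

*Proof.* If $d_u\ge9/5$, the claim is just $x_u\le1$. Otherwise let $y\le d_u$ be the total rate of the edges at $u$ with $r_e=\lambda_e$. The LP constraint gives $x_u\le1-e^{-y}+(d_u-y)/c$. So it suffices to show
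$$1-e^{-y}+\frac{d-y}c\le\frac d{1+d/c}\qquad\text{for }y\le d\le9/5 .$$
The left side is linear in $d$ and the right side is concave, so we check the endpoints. At $d=y$, use $1-e^{-y}\le y/(1+y/2)$ and $c>2$. At $d=9/5$, the inequality reads $y+ce^{-y}\ge9/5$. This holds because $y+ce^{-y}\ge1+\ln c>1.81$. ∎

For $\rho\in[1,c]$ and $y,z\in[0,c]$, put
$$\Phi_\rho(y,z)=\rho F(y,z)-0.178\,\big(2\rho-R(y)-R(z)\big).$$
This function is linear in $\rho$ and symmetric in $y,z$. It is concave in each of $y$ and $z$ separately, on both $[0,9/5]$ and $[9/5,c]$. Its minimum is therefore among the following values, which are rounded down.

| $(y,z)$ | $\Phi_1$ | $\Phi_c$ |
|---|---|---|
| $(0,\,0)$ | 0.6237 | 0.9583 |
| $(0,\,9/5)$ | 0.5805 | 0.6831 |
| $(0,\,9/4)$ | 0.6142 | 0.6588 |
| $(9/5,\,9/5)$ | 0.6138 | 0.5802 |
| $(9/5,\,9/4)$ | 0.6609 | 0.5860 |
| $(9/4,\,9/4)$ | 0.7103 | 0.5969 |

Thus $\Phi_\rho\ge0.5802$ throughout. By Lemmas 9 and 10,
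$$\mathbb E[\mathrm{ALG}]\ge\sum_{e=uv}x_e\,\Phi_{r_e/x_e}(d_u,d_v)+0.178\sum_u\big(d_u-x_uR(d_u)\big)\ge0.5802\,Z .$$
Each arrival is kept with probability $\sum_er_e/m\le cZ/m$, so Lemma 4 completes the proof of Theorem 3. ∎
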